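\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Stable states on spheres]{On stable states of nonlocal oscillator equations on spheres and applications to the synchronization of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable states of the Kuramoto model with nonlocal coupling on $\Sp^d$, and deduce that random geometric graphs on spheres of fixed dimension are globally synchronizing with high probability. For the usual sharp cut-off we cover all small radii when $d\ge5$, and all radii when $d$ exceeds an absolute constant. For Gaussian connection probabilities and their mixtures we cover every $d\ge2$. The proof tests stability with the derivatives of the solution.
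\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Synchronization and stable states}

The homogeneous Kuramoto model on a graph with adjacency matrix $(w_{ij})$ is the gradient flow of
\[
E(\theta):=\sum_{i<j}w_{ij}\big(1-\cos(\theta_i-\theta_j)\big).
\]
A state is \emph{stable} if $\nabla E(\theta)=0$ and $D^2E(\theta)\ge0$. We call the graph \emph{globally synchronizing} if in every stable state all the $\theta_i$ agree modulo $2\pi$. By the {\L}ojasiewicz and center-stable manifold theorems, almost every trajectory then converges to a synchronized state.

This property is known for very dense graphs \cite{LXB,KST}, for good expanders \cite{ABKSST,McR}, and for Erd\H{o}s--R\'enyi graphs down to the connectivity threshold \cite{ABKSST,JMS}. For random geometric graphs on $\Sp^d$, Abdalla, Bandeira and Invernizzi \cite{ABI} proved it when the dimension and the mean degree both grow with the number of vertices, and they asked what happens in low dimension.

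When $d$ is fixed and the connection radius is small, the graph has small edge density and a small spectral gap, so the density and expansion criteria do not apply. On the circle there are indeed stable twisted states \cite{WSG,DBG}. On $\Sp^2$, De Vita, Groisman and Huang \cite{DGH} proved synchronization from initial data that approximate a smooth function. This leaves aside states with vortices, and therefore does not decide global synchronization.

We approach the question through the method by which Dipierro, Soave and Valdinoci \cite{DSV} extended the theorem of Casten, Holland and Matano \cite{CH,Mat} to nonlocal problems. One inserts the partial derivatives of a solution in the stability inequality and adds up the results. The nonlinearity cancels, and convexity of the domain gives a sign to what is left. On a sphere, the natural substitutes for partial derivatives are the conformal fields used by Lawson and Simons \cite{LS} for minimal currents and by Xin \cite{Xin} for harmonic maps.

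Two difficulties have to be overcome here. Stable states may be discontinuous, and for the sharp cut-off the remaining term has no sign. That nonlocal effects can destroy this kind of rigidity is shown, for boundary reactions, in \cite{CCK}.

\subsection{The mathematical setting}

Throughout, $d\ge2$ and integrals are taken on $\Sp^d\subset\R^{d+1}$ with respect to the uniform probability measure. We write $\langle w,w'\rangle:=\re\int w\,\overline{w'}$, and $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm.

We fix a nondecreasing function $\phi:[-1,1]\to[0,1]$ with $p:=\int\phi(x\cdot y)\,dy>0$, and set
\[
K(x,y):=p^{-1}\phi(x\cdot y).
\]
The integral operator with this kernel is also denoted by $K$. The two examples of interest are the \emph{sharp cut-off} of radius $r\in(0,\pi]$,
\begin{equation}\label{hard}
\phi=\chi_{[\cos r,1]},
\end{equation}
and the \emph{Gaussian mixtures}
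\begin{equation}\label{soft}
\phi(x\cdot y)=\int_0^\infty e^{-\beta|x-y|^2}\,d\mu(\beta),
\end{equation}
where $\mu$ is a probability measure on $(0,\infty)$. By Bernstein's theorem, \eqref{soft} includes $e^{-(|x-y|/r)^\gamma}$ for $0<\gamma\le2$ and $(1+|x-y|^2/r^2)^{-\gamma}$ for $\gamma>0$.

For a bounded symmetric kernel $A\ge0$, let
\[
L_Aw(x):=\int A(x,y)\big(w(x)-w(y)\big)\,dy,\qquad L:=L_K=I-K.
\]
Given a measurable $u:\Sp^d\to\mathbb{C}$ with $|u|=1$, put $c(x,y):=\re\big(u(x)\overline{u(y)}\big)$. We say that $u$ is \emph{$A$-stable} if $\im(\bar uL_Au)=0$ almost everywhere and
\begin{equation}\label{stab}
\iint A(x,y)\,c(x,y)\big(a(x)-a(y)\big)^2\ge0\quad\text{for all real }a\in L^2(\Sp^d).
\end{equation}
No continuity or smallness of the energy is assumed.

Finally, $w_\ell$ is the projection of $w$ on the spherical harmonics of degree $\ell$. On this space $-\Delta$ acts as $\lambda_\ell:=\ell(\ell+d-1)$ and $K$ acts as a number $k_\ell$. One has $k_0=1$, $|k_\ell|<1$ for $\ell\ge1$, and $k_\ell\to0$.

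\subsection{A trace inequality}

Set $B_0:=0$ and, for $\ell\ge1$,
\begin{equation}\label{defB}
B_\ell:=\lambda_\ell\left(\frac{\ell\,k_{\ell+1}+(\ell+d-1)\,k_{\ell-1}}{2\ell+d-1}-k_\ell\right).
\end{equation}

\begin{theorem}\label{TH:trace}
Suppose that $\inf_\ell B_\ell>-\infty$. Then every $K$-stable map satisfies
\[
\sum_{\ell\ge1}B_\ell\,\|u_\ell\|^2\le0.
\]
\end{theorem}

This sum plays the role of the boundary curvature term in \cite{DSV}. It measures how far $K$ is from commuting with the conformal fields.

\subsection{Classification of stable maps}

\begin{theorem}\label{TH:class}
Every $K$-stable map is constant in each of the following cases:
\begin{itemize}
\item[(a)] $\phi$ is given by \eqref{soft} and $d\ge2$;
\item[(b)] $\phi$ is given by \eqref{hard}, $d\ge5$ and $0<r\le r_0$, for a suitable $r_0=r_0(d)>0$;
\item[(c)] $\phi$ is given by \eqref{hard}, $d\ge d_0$ and $0<r\le\pi$, where $d_0$ is an absolute constant.
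\end{itemize}
\end{theorem}

In case (a) all the $B_\ell$ with $\ell\ge1$ are positive. For the sharp cut-off they oscillate, and we need a second consequence of stability, which says that the energy of $u$ cannot sit mainly at high frequencies.

\subsection{Application to random geometric graphs}

Let $x_1,\dots,x_n$ be independent uniform points of $\Sp^d$ and let $q=q_n\in(0,1]$. Given the points, join $i$ and $j$ with probability $q\,\phi(x_i\cdot x_j)$, independently for different pairs. We call this graph $G(n,\phi,q)$. The usual random geometric graph corresponds to \eqref{hard} and $q=1$.

\begin{theorem}\label{TH:graph}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} there is $C=C(d,\phi)$ such that, if $nq\ge C\log n$, then $G(n,\phi,q)$ is globally synchronizing with probability tending to $1$ as $n\to\infty$.
\end{theorem}

The order $\log n$ is optimal, since the graph has isolated vertices with high probability when $nq=o(\log n)$. By a diagonal argument, for $d\ge5$ and $q=1$ the conclusion also holds along some sequence of radii $r_n\to0$. To our knowledge, these are the first results on global synchronization of random geometric graphs of fixed dimension and arbitrarily short range.

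We stress what is not proved. The sharp cut-off with small radius remains open for $d=2,3,4$. We do not treat $r>r_0(d)$ when $5\le d<d_0$, and we give no rate for $r_n\to0$.

\subsection{Organization of the paper}

Section~\ref{S:tool} contains preliminary lemmas, and Theorem~\ref{TH:trace} is proved in Section~\ref{S:trace}. Sections~\ref{S:soft} and~\ref{S:hard} prove Theorem~\ref{TH:class} for Gaussian mixtures and for the sharp cut-off, respectively. Section~\ref{S:graph} passes from the sphere to the graph.

\section{Toolbox}\label{S:tool}

\subsection{Conformal fields and spherical harmonics}

Let $\nabla$ be the tangential gradient, viewed as a vector of $\R^{d+1}$, and let $D_jw:=e_j\cdot\nabla w$ for $j=1,\dots,d+1$.

\begin{lemma}\label{L:harm}
For every smooth $w$,
\[
\sum_j\langle KD_jw,D_jw\rangle-\langle\nabla Kw,\nabla w\rangle=\sum_\ell B_\ell\|w_\ell\|^2.
\]
\end{lemma}

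\begin{proof}
The quadratic form on the left is invariant under $O(d+1)$. By Schur's lemma, harmonics of different degrees are orthogonal for it. So we may suppose that $w$ is the restriction of a homogeneous harmonic polynomial $W$ of degree $\ell\ge1$.

On the sphere, $D_jw=\partial_jW-\ell\,(e_j\cdot x)\,w$. Moreover, $(e_j\cdot x)\,w$ is the sum of $\partial_jW/(2\ell+d-1)$ and of a harmonic of degree $\ell+1$. Hence $D_jw$ has only components of degrees $\ell\pm1$, and the lower one is $\frac{\ell+d-1}{2\ell+d-1}\partial_jW$. Since
\[
\sum_j\|\partial_jW\|^2=\ell(2\ell+d-1)\|w\|^2\quad\text{and}\quad\sum_j\|D_jw\|^2=\lambda_\ell\|w\|^2,
\]
the degrees $\ell-1$ and $\ell+1$ carry the fractions $\frac{\ell+d-1}{2\ell+d-1}$ and $\frac{\ell}{2\ell+d-1}$ of the latter sum. This gives \eqref{defB}.
\end{proof}

\subsection{First consequences of stability}

Since $\phi$ is nondecreasing and $p>0$, there are $c_1,r_1>0$ such that $K\ge2c_1$ on $\Gamma\times\Gamma$ for every cap $\Gamma$ of radius $r_1$. We call such caps \emph{small}. The test functions that give \eqref{tb} below are of the kind used on graphs in \cite{LXB,ABKSST}.

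\begin{lemma}\label{L:basic}
Let $u$ be $A$-stable, and set $\eps:=\|L_A-L\|$, $m:=\bar uL_Au$ and $\rho:=1-m$. Then $0\le m\le1+\eps$ and, for all real $a,b\in L^2$,
\begin{align}
\int(\rho+\eps)a^2&\ge\langle K(au),au\rangle,\label{ta}\\
\int(\rho+\eps)b^2&\ge\iint K\,c^2\,b(x)b(y)=\tfrac12\langle Kb,b\rangle+\tfrac12\langle K(bu^2),bu^2\rangle.\label{tb}
\end{align}
If $b\ge0$ is supported in a small cap, then
\begin{equation}\label{cap}
\int(\rho+\eps)b^2\ge c_1\Big(\int b\Big)^2.
\end{equation}
When $A=K$, inequality \eqref{ta} is equivalent to \eqref{stab}.
\end{lemma}

\begin{proof}
The function $m$ is real, and $m(x)=\int A(1-c)\,dy\ge0$. Expanding the squares, one sees that half of the left side of \eqref{stab} equals
\[
\langle L_A(au),au\rangle-\int ma^2.
\]
This gives \eqref{ta} and the last assertion.

We apply \eqref{ta} to $a=b\re u$ and to $a=b\im u$ and add. This yields \eqref{tb}, because $2c^2=1+\re\big(u^2(x)\overline{u^2(y)}\big)$. The middle term of \eqref{tb} is nonnegative when $b\ge0$, whence $\rho\ge-\eps$. If $b\ge0$ is supported in a small cap, this term is at least
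\[
2c_1\iint c^2\,b(x)b(y)=c_1\Big(\int b\Big)^2+c_1\Big|\int bu^2\Big|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:int}
Let $\rho\ge0$ be bounded and satisfy \eqref{cap} with $\eps=0$, for all bounded $b\ge0$ supported in a small cap. Then $1/\rho\in L^1$.
\end{lemma}

\begin{proof}
For $b:=\chi_\Gamma/(\rho+\delta)$ we get $c_1(\int b)^2\le\int\rho b^2\le\int b$. Hence $\int b\le1/c_1$. We let $\delta\to0$ and cover the sphere by finitely many small caps.
\end{proof}

\section{The trace inequality: proof of Theorem~\ref{TH:trace}}\label{S:trace}

Let $v:=Ku$. By Lemma~\ref{L:basic} with $A=K$, we have $v=\rho u$ and $\rho=|v|$. By Lemma~\ref{L:int}, $1/\rho\in L^1$.

The function $v$ is Lipschitz. Indeed, $\phi$ is almost everywhere a superposition, with finite total mass, of functions $\chi_{[t,1]}$. Two caps with the same radius and centers at distance $\delta$ differ by a set of measure at most $C\delta$.

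The Lipschitz maps $v/\sqrt{|v|^2+\delta^2}$ converge to $u$, and their gradients are dominated by $C/\rho$. Therefore $u\in W^{1,1}$ and
\[
D_ju=i\,a_ju,\qquad\text{where }a_j:=\frac{\im(\bar uD_jv)}{\rho}.
\]
Both $a_j$ and $\rho a_j^2$ are integrable. Since the kernel $K$ is bounded, we may apply \eqref{ta} to truncations of $a_j$ and pass to the limit. We obtain
\[
\langle KD_ju,D_ju\rangle\le\int\rho a_j^2=\langle D_jv,D_ju\rangle,
\]
and, summing over $j$,
\begin{equation}\label{sum}
\sum_j\langle KD_ju,D_ju\rangle-\langle\nabla v,\nabla u\rangle\le0.
\end{equation}

Now let $u^\tau:=e^{\tau\Delta}u$, so that $u^\tau\to u$ in $W^{1,1}$ as $\tau\to0$. Lemma~\ref{L:harm} gives
\[
\sum_\ell B_\ell e^{-2\tau\lambda_\ell}\|u_\ell\|^2=\sum_j\langle KD_ju^\tau,D_ju^\tau\rangle-\langle\nabla v,\nabla u^{2\tau}\rangle.
\]
As $K$ and $\nabla v$ are bounded, the right side tends to the left side of \eqref{sum}. The $B_\ell$ are bounded below and $\sum\|u_\ell\|^2=1$, so Fatou's lemma completes the proof.\qed

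\section{Classification I: proof of Theorem~\ref{TH:class} for Gaussian mixtures}\label{S:soft}

By Theorem~\ref{TH:trace}, it suffices to show that $B_\ell>0$ for $\ell\ge1$. Since \eqref{defB} is linear in the kernel, we only need to consider $e^{z\,x\cdot y}$ with $z>0$.

Put $\delta:=(d-1)/2$ and $\nu:=\ell+\delta$. By the Funk--Hecke formula, $k_\ell$ is then the modified Bessel function $I_\nu(z)$, up to a positive factor independent of $\ell$. The recurrences $I_{\nu-1}+I_{\nu+1}=2I_\nu'$ and $I_{\nu-1}-I_{\nu+1}=2\nu I_\nu/z$ show that $B_\ell$ is a positive multiple of
\[
I_\nu'+\frac\delta zI_\nu-I_\nu=z^{-\delta}e^{z}\,\frac{d}{dz}\big(z^\delta e^{-z}I_\nu(z)\big).
\]
After a change of variable, Poisson's integral for $I_\nu$ reads
\[
z^\delta e^{-z}I_\nu(z)=C_\nu\,z^{\delta-1/2}\int_0^{2z}e^{-s}s^{\nu-1/2}\Big(2-\frac sz\Big)^{\nu-1/2}ds,
\]
with $C_\nu>0$. The right side has positive derivative, because $\delta\ge1/2$ and $\nu\ge3/2$. This proves case (a).\qed

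\section{Classification II: proof of Theorem~\ref{TH:class} for the sharp cut-off}\label{S:hard}

\subsection{Controlling the high frequencies}

Given $\eta\in(0,1/8]$, define
\[
P(k):=k^2+(2-\eta)k-\Big(\frac78-\eta\Big),\qquad R(k):=-(1-k)P(k).
\]
The polynomial $P$ is convex, with $P(0)<0$ and $P(1)=17/8$. Hence
\begin{equation}\label{P1}
P(k)\le\tfrac{17}8k\quad\text{on }[0,1].
\end{equation}
On $[-\eta,\eta]$ the function $R$ is positive and decreasing, with
\begin{equation}\label{P2}
R(0)=\tfrac78-\eta,\qquad R(\eta)=(1-\eta)\big(\tfrac78-3\eta\big).
\end{equation}

\begin{lemma}\label{L:high}
If $k_\ell\ge-\eta$ for all $\ell$, then every $K$-stable map satisfies
\[
\sum_{\ell\ge1}(1-k_\ell)P(k_\ell)\|u_\ell\|^2\ge0.
\]
\end{lemma}

\begin{proof}
Taking $b=m$ in \eqref{tb} gives $\langle Km,m\rangle\le\int(2\rho+\eta)m^2$. Using also $2m(m-\frac34)^2\ge0$, we get
\[
\langle Lm,m\rangle\ge\int(2m-1-\eta)m^2\ge(2-\eta)\int m^2-\frac98\int m.
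\]
On the other hand, $1-m=|v|$ with $v=Ku$, and so
\[
\langle Lm,m\rangle=\frac12\iint K\big(|v(x)|-|v(y)|\big)^2\le\langle Lv,v\rangle=\sum_\ell k_\ell^2(1-k_\ell)\|u_\ell\|^2.
\]
Since $Lu=mu$, we have $\int m=\sum(1-k_\ell)\|u_\ell\|^2$ and $\int m^2=\sum(1-k_\ell)^2\|u_\ell\|^2$. It remains to note that $P(k)=k^2+\frac98-(2-\eta)(1-k)$.
\end{proof}

By Theorem~\ref{TH:trace} and Lemma~\ref{L:high}, all $K$-stable maps are constant as soon as there are $\eta\in(0,1/8]$ and $\gamma>0$ such that
\begin{equation}\label{crit}
k_\ell\ge-\eta\quad\text{and}\quad B_\ell>\gamma(1-k_\ell)P(k_\ell)\qquad\text{for all }\ell\ge1.
\end{equation}

\subsection{The spectrum of a cap}

Let $t:=\cos r$ and $\alpha:=(d+1)/2$. Let $G_j$ be the Gegenbauer polynomial of degree $j$ and parameter $\alpha$, normalized by $G_j(1)=1$. Then $|G_j|\le1$ on $[-1,1]$ and $G_j'(1)=j(j+d+1)/(d+2)$. Integrating the differential equation of the zonal harmonics in the Funk--Hecke formula, we find
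\[
k_\ell=k_1G_{\ell-1}(t)\qquad(\ell\ge1),
\]
where $k_1\ge0$ is the mean of $x\cdot y$ over the cap $\{y:x\cdot y\ge t\}$. In particular,
\begin{equation}\label{B1}
B_1=\frac{d}{d+1}\big(d(1-k_1)-k_1(1-t)\big).
\end{equation}
For $\ell\ge2$, put $j:=\ell-1$ and $H_j:=G_j'/G_j'(1)$. The standard identities
\begin{gather*}
(\ell+d)G_{j+1}+(\ell-1)G_{j-1}=(2\ell+d-1)\,tG_j,\\
G_{j-1}-G_{j+1}=\frac{2\ell+d-1}{d+2}(1-t^2)H_j
\end{gather*}
turn \eqref{defB} into
\begin{equation}\label{Bl}
B_\ell=\lambda_\ell k_1(1-t)\left(\frac{d(1+t)}{d+2}H_{\ell-1}(t)-G_{\ell-1}(t)\right).
\end{equation}

\subsection{An inequality for Bessel functions}

The limits of $k_\ell$ and $B_\ell$ as $r\to0$ are described by
\[
\kappa(\xi):=\Gamma\Big(\frac d2+1\Big)\Big(\frac2\xi\Big)^{d/2}J_{d/2}(\xi),\qquad F(\xi):=\xi^2\kappa+2d\,\xi\kappa'.
\]
Notice that $\kappa''+\frac{d+1}{\xi}\kappa'+\kappa=0$ and $\kappa(0)=1$. Let $\gamma_0:=\frac8{17}(d-2)$.

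\begin{lemma}\label{L:bessel}
For $d\ge5$ there are $\eta\in(0,1/8]$ and $\gamma\in(0,\gamma_0)$ such that $\inf\kappa>-\eta$ and
\begin{equation}\label{flat}
F<2\gamma R(\kappa)\quad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_1<\xi_2$ be the first two positive zeros of $\kappa$. Let $\xi_*\in(\xi_1,\xi_2)$ be the first positive zero of $\kappa'$, which is that of $J_{d/2+1}$. Since $\kappa^2+\kappa'^2$ is nonincreasing, $|\kappa|\le|\kappa(\xi_*)|$ on $[\xi_1,\infty)$. We will choose $\eta>|\kappa(\xi_*)|$.

\smallskip\noindent\emph{Step 1: the interval $(0,\xi_*]$.}
On $(0,\xi_1)$ the function $\kappa$ is decreasing. Thus
\[
h:=-(d+2)\frac{\kappa'}{\xi}=\frac{d+2}{\xi^{d+2}}\int_0^\xi s^{d+1}\kappa(s)\,ds
\]
satisfies $\kappa\le h\le1$. In particular $1-\kappa\le\xi^2/(2d+4)$, and
\[
-F=\xi^2\Big(\frac{2d}{d+2}h-\kappa\Big)\ge\frac{d-2}{d+2}\xi^2\kappa\ge2(d-2)\kappa(1-\kappa).
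\]
By \eqref{P1}, this gives \eqref{flat} on $(0,\xi_1)$ for every $\gamma\in(0,\gamma_0)$. On $[\xi_1,\xi_*]$ we have $F\le0<R(\kappa)$.

It now suffices to prove that $F<2\gamma_0R(\kappa)$ on $[\xi_*,\infty)$ with a uniform margin, and then to take $\gamma$ close to $\gamma_0$.

\smallskip\noindent\emph{Step 2: explicit envelopes.}
The function $z:=\xi^\alpha\kappa$ solves $z''+\omega z=0$, with $\omega:=1-(d^2-1)/(4\xi^2)$. Hence $\omega z^2+z'^2$ is nondecreasing. By the asymptotics of $J_{d/2}$, its limit is $M_d^2$, where
\[
M_d:=\sqrt{2/\pi}\;2^{d/2}\,\Gamma(d/2+1).
\]
Also, $F=\xi^{2-\alpha}\big((1-d(d+1)\xi^{-2})z+2dz'/\xi\big)$. Where $\omega>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{env}
|\kappa|\le\Psi:=\frac{M_d}{\xi^\alpha\sqrt\omega},\qquad
|F|\le\Phi:=\xi^2\Psi\sqrt{1+\frac{2d(d-1)}{\xi^2}+\frac{2d^2(d+1)}{\xi^4}}.
\end{equation}
Both $\Psi$ and $\Phi$ are decreasing there. The following table lists lower bounds for the indicated zeros (see \cite[Tables 9.5 and 10.6]{AS}), and upper bounds for $\Psi$ and $\Phi$ at these lower bounds.
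\[
\begin{array}{c|cc|cc|c|c|c}
d&5&5&6&6&7&8&9\\ \hline
\text{zero}&\xi_*&\xi_2&\xi_*&\xi_2&\xi_*&\xi_*&\xi_*\\
\text{lower bound}&6.98&9.09&7.58&9.76&8.18&8.77&9.35\\
\Psi<&0.048&0.021&0.035&0.014&0.026&0.020&0.016\\
\Phi<&3.21&2.12&2.96&1.72&2.71&2.46&2.23
\end{array}
\]

\smallskip\noindent\emph{Step 3: $d\ge7$.}
We take $\eta:=0.03$. By \eqref{P2}, $2\gamma_0R(\eta)>0.71(d-2)$. So it is enough to check that
\begin{equation}\label{goal}
\Psi(\xi_*)<0.03\quad\text{and}\quad\Phi(\xi_*)<0.7(d-2).
\end{equation}
For $d=7,8,9$ this is in the table.

Let $d\ge10$. The first positive zero of $J_\nu$ exceeds $\nu+1.855\,\nu^{1/3}$, see \cite{QW}. Hence $\xi_*>\zeta_d:=(d+8.7)/2$. Let $a_d:=M_d\,\zeta_d^{(3-d)/2}$. Then $a_{10},a_{11}<1.23$ and, with $s:=1/(d+10.7)$,
\[
\frac{a_{d+2}}{a_d}=\frac{d+2}{\zeta_d+1}\Big(\frac{\zeta_d}{\zeta_d+1}\Big)^{\frac{d-3}2}\le2(1-8.7s)\,e^{-1+13.7s}\le\frac2e\,e^{5s}<1.
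\]
Thus $a_d<1.23$ for all $d\ge10$. At $\xi=\zeta_d$ we have $1/\omega\le0.075(d+8.7)$, and the last radicand in \eqref{env} is less than $10$. Therefore $\Psi(\zeta_d)<0.02$ and $\Phi(\zeta_d)<1.07\sqrt{d+8.7}$, which gives \eqref{goal}.

\smallskip\noindent\emph{Step 4: $d=6$.}
We take $\eta:=0.035$. On $[\xi_*,\xi_2]$ we have $\kappa\le0$, so that $2\gamma_0R(\kappa)\ge2\gamma_0R(0)>3.1$, while $F<2.96$. On $[\xi_2,\infty)$ we have $2\gamma_0R(\kappa)\ge2\gamma_0R(\eta)>2.7$, while $F<1.72$.

\smallskip\noindent\emph{Step 5: $d=5$.}
We take $\eta:=0.048$. On $[\xi_*,\infty)$ we have $\kappa<0.021$, so that $2\gamma_0R(\kappa)>2.17$. We claim that $F<2.12$ there. The table gives this on $[\xi_2,\infty)$.

On $[\xi_*,\xi_2]$ we have $\kappa\le0\le\kappa'$, and the equation for $\kappa$ yields
\[
F'=(\xi^2-50)\kappa'-8\xi\kappa.
\]
Thus $F\le F(\xi_2)$ on $[\sqrt{50},\xi_2]$. The remaining interval $[\xi_*,\sqrt{50}]$ has length less than $0.1$, and on it $\kappa''\le-\kappa<0.048$. Hence $\kappa'<0.0048$ and $F\le10\,\xi\kappa'<1$ there.
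\end{proof}

\subsection{Small radii}

\begin{proof}[Completion of the proof of Theorem~\ref{TH:class}{\rm(b)}]
Take $\eta$ and $\gamma$ from Lemma~\ref{L:bessel}. Suppose that \eqref{crit} fails along a sequence of pairs $(r,\ell)$ with $r\to0$. We may assume that $\ell r\to\xi\in[0,\infty]$. Observe that
\[
1-t\sim\frac{r^2}2\quad\text{and}\quad1-k_1\sim\frac{d(1-t)}{d+2}.
\]

If $\xi=0$, then for $\ell\ge2$ both $G_{\ell-1}$ and $H_{\ell-1}$ tend to $1$ uniformly on $[t,1]$. Hence $1-k_\ell\sim\lambda_\ell(1-t)/(d+2)$, and this is true for $\ell=1$ as well. By \eqref{B1} and \eqref{Bl},
\[
k_\ell\to1\quad\text{and}\quad\frac{B_\ell}{1-k_\ell}\to d-2>\gamma P(1).
\]

If $0<\xi<\infty$, the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} gives $G_{\ell-1}(t)\to\kappa(\xi)$ and $H_{\ell-1}(t)\to-(d+2)\kappa'(\xi)/\xi$. So, by \eqref{Bl} and Lemma~\ref{L:bessel},
\[
k_\ell\to\kappa(\xi)>-\eta\quad\text{and}\quad B_\ell\to-\tfrac12F(\xi)>\gamma\big(1-\kappa(\xi)\big)P\big(\kappa(\xi)\big).
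\]

If $\xi=\infty$, we use $|G_{\ell-1}(t)|+|H_{\ell-1}(t)|\le C(\ell r)^{-\alpha}$, see \cite[Theorem 7.32.2]{Sz}. Since $\alpha>2$, we get $k_\ell\to0$ and $B_\ell\to0>\gamma P(0)$.

In each case \eqref{crit} eventually holds along the sequence, which is a contradiction.
\end{proof}

\subsection{Arbitrary radii}

\begin{proof}[Completion of the proof of Theorem~\ref{TH:class}{\rm(c)}]
We take $\eta:=1/8$, so that $R\ge7/16$ on $[-\eta,\eta]$. Throughout the proof, $d$ is larger than an absolute constant.

The number $k_1$ is nondecreasing in $t$, and for $t=1/10$ it tends to $1/10$ as $d\to\infty$. So, if $t\le1/10$, then $|k_\ell|\le k_1\le1/8$ for all $\ell\ge1$. In this case Lemma~\ref{L:high} alone shows that stable maps are constant.

Let now $t>1/10$. We claim that every $\ell\ge1$ satisfies one of the following:
\begin{align}
&k_\ell>0\quad\text{and}\quad B_\ell\ge\tfrac d{20}\,k_\ell(1-k_\ell),\label{alt1}\\
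&|k_\ell|+|B_\ell|\le\tfrac18.\label{alt2}
\end{align}
By \eqref{P1}, this implies \eqref{crit} with $\gamma:=d/50$.

The density of $x\cdot y$ is nonincreasing on $[t,1]$, so $(1-t)/2\le1-k_1\le1-t$. With \eqref{B1}, this gives \eqref{alt1} for $\ell=1$. Moreover, the normalized zonal polynomial of degree $\ell$ has Lipschitz constant $\lambda_\ell/d$ on $[-1,1]$, whence
\begin{equation}\label{lip}
1-k_\ell\le\lambda_\ell(1-k_1)/d\le\lambda_\ell(1-t)/d.
\end{equation}

For $\ell\ge2$, set $g(s):=G_{\ell-1}(\cos s)$ and $\Lambda:=(\ell-1)(\ell+d)\ge\lambda_\ell/2$. Then
\[
(g'\sin^{2\alpha}s)'=-\Lambda g\sin^{2\alpha}s\quad\text{and}\quad H_{\ell-1}(\cos s)=-\frac{(d+2)\,g'(s)}{\Lambda\sin s}.
\]
As long as $g$ stays positive it is decreasing, and an integration gives $-g'\ge\Lambda g\sin s/(d+2)$. In this range, therefore,
\begin{equation}\label{lobe}
H_{\ell-1}(\cos s)\ge g(s)\quad\text{and}\quad g(s)\le\exp\Big(-\frac{\Lambda\sin^2s}{2d+4}\Big).
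\end{equation}
If $g>0$ on $(0,r]$, then \eqref{Bl}, \eqref{lip} and \eqref{lobe} yield
\[
B_\ell\ge\frac{d(dt-2)}{d+2}\,k_\ell(1-k_\ell),
\]
and \eqref{alt1} follows.

Otherwise, $z:=g\sin^\alpha s$ has a first positive critical point $s_*<r$, and $g>0$ on $(0,s_*]$. We have $z''+Qz=0$, where
\[
Q:=\Lambda+\alpha^2-\frac{\alpha(\alpha-1)}{\sin^2s}
\]
is increasing on $(0,\pi/2)$. Necessarily $Q(s_*)>0$, since otherwise $z$ would be convex on $(0,s_*)$. Hence
\[
\sigma:=\Lambda\sin^2s_*>\alpha^2\cos^2s_*-\alpha\ge d^2/500.
\]
On $[s_*,r]$ the function $z^2+z'^2/Q$ is nonincreasing. With $\tau:=\sin s_*/\sin r\le1$, this gives
\[
|g(r)|\le\tau^\alpha g(s_*),\qquad|g'(r)|\sin r\le\big(\sqrt\Lambda\sin r+2\alpha\big)\,\tau^\alpha g(s_*).
\]
We insert these bounds in \eqref{Bl}, and use $1-t\le\sin^2r$, $\alpha\ge2$ and \eqref{lobe}. We arrive at
\[
|k_\ell|+|B_\ell|\le\big(1+2\sigma+2d(\sqrt\sigma+2\alpha)\big)\,e^{-\sigma/(2d+4)}.
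\]
The right side tends to zero as $d\to\infty$, uniformly for $\sigma\ge d^2/500$. This proves \eqref{alt2}.
\end{proof}

\section{Application to random graphs: proof of Theorem~\ref{TH:graph}}\label{S:graph}

\subsection{Persistence of rigidity}

\begin{proposition}\label{P:pert}
Suppose that every $K$-stable map is constant. Then there is $\eps_0>0$ such that, if $A\ge0$ is a bounded symmetric kernel with $\|L_A-L\|\le\eps_0$, every $A$-stable map is constant.
\end{proposition}

\begin{proof}
Suppose instead that there are nonconstant $A_i$-stable maps $u_i$, with $\eps_i:=\|L_{A_i}-L\|\to0$. Let $m_i$ and $\rho_i$ be as in Lemma~\ref{L:basic}. We pass to subsequences whenever needed.

\smallskip\noindent\emph{Step 1: convergence to a constant.}
Let $u$ be the weak limit of $u_i$ in $L^2$, and put $v:=Ku$. Since $K$ is compact,
\[
\rho_iu_i=Ku_i+(L-L_{A_i})u_i\to v
\]
in $L^2$ and almost everywhere. As $\rho_i\ge-\eps_i$, it follows that $\rho_i\to\rho:=|v|$ in the same sense.

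Inequality \eqref{cap} passes to the limit, so $\rho>0$ almost everywhere by Lemma~\ref{L:int}. Consequently $u_i\to v/\rho=u$ almost everywhere and in $L^2$. In particular, $|u|=1$ and $Lu=(1-\rho)u$. Also \eqref{ta} passes to the limit for bounded $a$, and it extends to $a\in L^2$ by density. Thus $u$ is $K$-stable, hence constant. After a rotation of the phases, $u\equiv1$.

\smallskip\noindent\emph{Step 2: $u_i$ is constant for large $i$.}
We drop the index $i$ and set $s:=1-\re u\in[0,2]$ and $w:=(s-\frac12)^+$. We have $L_As=m(s-1)$ and $(s-1)^+\le\frac23w$. Since $A\ge0$,
\[
\langle L_Aw,w\rangle\le\langle L_As,w\rangle\le\tfrac23(1+\eps)\|w\|^2.
\]
On the other hand, $K\le1/p$, so
\[
\langle L_Aw,w\rangle\ge(1-\eps)\|w\|^2-\langle Kw,w\rangle\ge\Big(1-\eps-\frac{|\{s>1/2\}|}p\Big)\|w\|^2.
\]
By Step 1, $|\{s>1/2\}|\to0$. Hence $w=0$, that is $s\le1/2$, for large $i$.

Since $\int m(s-1)=\int L_As=0$, we infer that $m=0$ and $L_Au=0$. Writing $u^\perp:=u-\int u$, we conclude that
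\[
\min_{\ell\ge1}(1-k_\ell)\,\|u^\perp\|\le\|Lu^\perp\|=\|(L-L_A)u^\perp\|\le\eps\|u^\perp\|.
\]
For small $\eps$ this forces $u^\perp=0$, a contradiction.
\end{proof}

\subsection{From the graph to the sphere}

\begin{proof}[Completion of the proof of Theorem~\ref{TH:graph}]
By Theorem~\ref{TH:class}, Proposition~\ref{P:pert} applies and provides $\eps_0$. Given $\delta>0$, partition $\Sp^d$ into finitely many regions of positive measure and diameter at most $\delta$. Divide each region into as many cells of equal measure as the sample points it contains, and assign the cell $C_i$ to $x_i$. By the law of large numbers, with high probability no region is empty and $n|C_i|=1+o(1)$ uniformly in $i$. Define
\[
A(x,y):=\frac{w_{ij}}{pq\,n^2|C_i||C_j|}\qquad\text{for }x\in C_i,\ y\in C_j,
\]
and let $\bar A$ be its conditional expectation given the points.

Let $\theta$ be a stable state of the graph. We claim that the map $u$ equal to $e^{\sqrt{-1}\,\theta_i}$ on $C_i$ is $A$-stable. The condition $\im(\bar uL_Au)=0$ is just $\nabla E(\theta)=0$. For functions $a$ that are constant on each cell, \eqref{stab} is $D^2E(\theta)\ge0$.

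For a general $a$, half of the left side of \eqref{stab} equals
\[
\int Ta^2-\iint A\,c\,a(x)a(y),\qquad\text{where }T(x):=\int A\,c\,dy.
\]
On $C_i$, the function $T$ is a positive multiple of $\partial^2_{\theta_i}E(\theta)\ge0$. Replacing $a$ by its cell averages leaves the second term unchanged and does not increase the first. This proves the claim. It therefore suffices to show that $\|L_A-L\|\le\eps_0$ with high probability.

For $x\in C_i$ and $y\in C_j$ we have $|x_i\cdot x_j-x\cdot y|\le2\delta$. Extend $\phi$ by constants outside $[-1,1]$. By Schur's test,
\[
\|L_{\bar A}-L\|\le2\sup_x\int|\bar A-K|\,dy\le\frac2p\int\big(\phi(x\cdot y+2\delta)-\phi(x\cdot y-2\delta)\big)\,dy+o(1).
\]
The last integral does not depend on $x$, and it tends to zero with $\delta$ because $\phi$ is monotone. We fix $\delta$ so that the right side is eventually less than $\eps_0/2$.

Finally, let $Y$ be the adjacency matrix minus its conditional expectation. Once $n|C_i|\ge1/2$ for all $i$,
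\[
\|L_A-L_{\bar A}\|\le\frac2{pq\,n}\Big(\|Y\|+\max_i\Big|\sum_jY_{ij}\Big|\Big).
\]
Given the points, the entries of $Y$ above the diagonal are independent and centered, bounded by $1$, and of variance at most $q$. The matrix Bernstein inequality \cite[Theorem 1.4]{Tr} and its scalar version show that, for $\tau>0$, each of the two terms in parentheses exceeds $\tau$ with probability at most
\[
2n\exp\Big(-\frac{\tau^2/2}{nq+\tau/3}\Big).
\]
We choose $\tau:=\eps_0\,pq\,n/8$. If $nq\ge C\log n$ with $C$ large, this probability tends to zero. Hence $\|L_A-L_{\bar A}\|\le\eps_0/2$ with high probability, and the proof is complete.
\end{proof}

\end{document}
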